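\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\title{Involutions on pro-$p$-Iwahori Hecke algebras over an arbitrary coefficient ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20G25}
\begin{document}
\begin{abstract}
Abe calculated the twist by $\iota$ and the dual of the simple modules $I(P,\sigma,Q)$ of a pro-$p$-Iwahori Hecke algebra in characteristic $p$.
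We prove that his formulas hold for characteristic polynomials over every commutative ring, and hence for simple $I(P,\sigma,Q)$ over every field.
For modules which are not simple we give necessary and sufficient conditions in two cases: when $p$ is nilpotent, and for generalized Steinberg modules with equal parameters.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and $\HH$ its pro-$p$-Iwahori Hecke algebra over a commutative ring $C$.
We study two operations on a right $\HH$-module $\pi$.
\begin{itemize}
\item The twist $\pi^\iota$ by the involution $\iota(T_w)=(-1)^{\ell(w)}T_w^*$.
\item The dual $\pi^*=\Hom_C(\pi,C)$, on which $\HH$ acts through the anti-involution $\zeta(T_w)=T_{w^{-1}}$.
\end{itemize}
If $C$ is an algebraically closed field of characteristic $p$, the simple modules are the $I(P,\sigma,Q)$ with $\sigma$ simple supersingular \cite{A1}.
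For these modules Abe \cite[Theorems 3.28, 4.9]{A3} proved
\begin{align}
I(P,\sigma,Q)^\iota&\simeq I(P,\sigma^\dagger,Q^c),\tag{T}\\
I(P,\sigma,Q)^*&\simeq I(P',\sigma^\vee,Q'),\tag{D}
\end{align}
and read off $\sigma^\dagger$ and $\sigma^\vee$ from the parameters of $\sigma$.
The notation is explained in Section~\ref{sec:prel}.
Both sides make sense for any $C$ and any $\sigma$, and we ask when they are isomorphic.
We obtain the following (Theorems~\ref{thm:St}, \ref{thm:twist}, \ref{thm:both}, \ref{thm:dual}).
\begin{enumerate}
\item The formula for $(\pi^\iota)^*$ obtained by composing (T) and (D) holds with no hypothesis. In particular (T) implies (D).
\item If $\sigma$ is finitely generated projective over $C$, every element of $\HH$ has the same characteristic polynomial on the two sides of (T), and likewise for (D).
So both formulas hold over \emph{any field} if $I(P,\sigma,Q)$ is simple, and over any local ring if $\sigma$ is free of finite rank and the reduction of $I(P,\sigma,Q)$ is absolutely simple.
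This contains Abe's formulas, with a different proof.
\item Let $p$ be nilpotent in $C$ and $\sigma$ of finite length over $C$.
Then (T) holds \emph{if and only if} every composition factor of the generalized Steinberg module stays simple under parabolic induction.
\item For generalized Steinberg modules, both formulas hold for all $\sigma$ once a certain integer prime to $p$ is invertible in $C$.
For an irreducible root system with equal parameters we determine \emph{all commutative rings} over which they hold.
The answer is not banality: for split $G_2$ over $\Q_2$ they fail over $\mathbb F_5$.
\end{enumerate}
For unequal parameters we prove only the sufficient condition in (4), with a crude bound.
We say nothing about simple modules in characteristic $\ne p$ which are not of the form $I(P,\sigma,Q)$.

The inductions $I_P,I'_P$ and the generalized Steinberg modules over any ring were developed in \cite{V5,A2,AHV}.
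The tensor product in subsection~\ref{sub:red} is that of \cite{AHV}, and Lemma~3.8 of \cite{A3}, which holds over any ring, is close to (1).
Over the complex numbers, (2) and (4) are classical: see \cite{vD} for the independence of the parabolic subgroup, and \cite{Ro,Ka} for Steinberg modules and the twist.
Intertwining operators in characteristic $\neq p$ are studied in \cite{Da}.
Ours is built with a limit modelled on Hida's ordinary projector, and for $p=0$ it plays the role of \cite[Proposition 3.1]{A3}.
The descent basis goes back to \cite{So} (see also \cite{GK}), and the method of weights to \cite{Ro,Ra}.
Rank two algebras at complex roots of unity are treated in \cite{Dv}.

\subsection{Organization of this paper}
Section~\ref{sec:prel} fixes notation and reduces the generalized Steinberg modules to lattices over an affine Hecke algebra.
Section~\ref{sec:twist} treats the twist: first parabolic induction, then the Steinberg modules, which take subsections~\ref{sub:St} to \ref{sub:rings}, and finally the general case.
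The dual is deduced in Section~\ref{sec:dual}.

\section{Preliminaries}\label{sec:prel}
Modules are right modules, and $C$ is any commutative ring.
The papers quoted below sometimes assume that $C$ contains the $q_s^{1/2}$.
The statements we use do not involve these roots and descend from $C[t]/(t^2-p)$.

\subsection{Pro-$p$-Iwahori Hecke algebra}
We follow the notation of \cite{A2,A3}.
The group $W(1)$ is an extension of $W_0\ltimes\Lambda$ by a finite abelian group $Z_\kappa$.
Each element is $n_v\mu$ with $v\in W_0$ and $\mu\in\Lambda(1)$, and $\mu$ acts on the apartment as the translation by $\nu(\mu)$.
Let $\Sigma$ be the reduced root system with affine Weyl group $W_\aff$, and $\Delta$ its base. Then
\begin{equation}\label{eq:len}
\ell(n_v\mu)=\sum_{\alpha>0,\ v\alpha>0}|\langle\alpha,\nu(\mu)\rangle|+\sum_{\alpha>0,\ v\alpha<0}|\langle\alpha,\nu(\mu)\rangle+1|.
\end{equation}
The basis $\{T_w\}_{w\in W(1)}$ of $\HH$ satisfies the braid relations and $T_s^2=q_sT_{s^2}+c_sT_s$.
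The $T_w^*$ satisfy the braid relations, $T_s^*=T_s-c_s$, and $T_w^*=T_w$ if $\ell(w)=0$.

The group $W(1)$ acts transitively, through $W_0$, on the spherical orientations $o$.
The associated bases \cite[Section 5]{V1} satisfy
\begin{equation}\label{eq:E}
E_o(w)\in T_w+\sum_{\ell(w')<\ell(w)}CT_{w'},\qquad E_o(w_1)E_{o\cdot w_1}(w_2)=p^aE_o(w_1w_2),
\end{equation}
where $a\ge0$, and $a=0$ exactly when the lengths add.
We have $E_{o_+}(n_v)=T^*_{n_v}$, and for dominant $\mu$ we have $E_{o_+}(\mu)=T_\mu$ and $E_{o_-}(\mu)=T^*_\mu$.
For a conjugacy class $\mathcal O\subset\Lambda(1)$, the sum $z_{\mathcal O}=\sum_{\mu\in\mathcal O}E_o(\mu)$ is central and independent of $o$ \cite[Theorem 5.1]{V3}.

We write $\pi_1\sim\pi_2$ if $\pi_1,\pi_2$ are finitely generated projective over $C$ and each element of $\HH$ has the same characteristic polynomial on both.

\subsection{Parabolic induction}
Parabolic subgroups are standard, and an index $P$ refers to the Levi subgroup of $P$.
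Let $W_0^P$ (resp.\ ${}^PW_0$) be the set of shortest elements in the cosets $vW_{0,P}$ (resp.\ $W_{0,P}v$).
Let $W_P^-(1)$ be the set of $n_v\mu\in W_P(1)$ with $\langle\alpha,\nu(\mu)\rangle\ge0$ for all $\alpha\in\Sigma^+\setminus\Sigma_P^+$.
It spans a subalgebra $\HH_P^-\subset\HH_P$.
Fix $\lambda_P$ in the center of $W_P(1)$ for which these inequalities are strict.
Then $T^P_{\lambda_P}=T^{P*}_{\lambda_P}$ is a central unit, and $\HH_P$ is the localization of $\HH_P^-$ at it.

There are homomorphisms $j_P^-,j_P^{-*}\colon\HH_P^-\to\HH$ with $j_P^-(T^P_w)=T_w$ and $j_P^{-*}(T_w^{P*})=T_w^*$.
They agree on the elements indexed by $n_vt$ with $v\in W_{0,P}$, $t\in Z_\kappa$.
Moreover $j_P^{-*}(E^P_{o_{-,P}\cdot v}(w))=E_{o_-\cdot v}(w)$ for $v\in W_{0,P}$ and $w\in W_P^-(1)$ \cite[Lemma 2.6]{A2}.
For an $\HH_P$-module $\sigma$ put
\[
I_P(\sigma)=\Hom_{(\HH_P^-,j_P^{-*})}(\HH,\sigma),\qquad I'_P(\sigma)=\Hom_{(\HH_P^-,j_P^{-})}(\HH,\sigma).
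\]
Define $\sigma^\dagger$ by $\sigma^\dagger(T_w^P)=(-1)^{\ell(w)}\sigma(T_w^{P*})$, where $\ell$ is the length in $G$. It is denoted $\sigma^{\iota_P}_{\ell-\ell_P}$ in \cite{A3}.
Define $P'$ by $\Delta_{P'}=-w_G\Delta_P$, where $w_P$ is the longest element of $W_{0,P}$, and put $n_P=n_{w_Gw_P}$.
Conjugation by $n_P$ gives $\HH_P\simeq\HH_{P'}$, and $\sigma^\vee$ denotes the transport of $\sigma^*$.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item Evaluation at the $T^*_{n_v}$, $v\in W_0^P$, identifies each of $I_P(\sigma)$ and $I'_P(\sigma)$ with $\sigma^{W_0^P}$. So does evaluation at the $T_{n_v}$.
\item $I_P(\sigma)^\iota\simeq I'_P(\sigma^\dagger)$ and $I'_P(\sigma)^*\simeq I_{P'}(\sigma^\vee)$.
\item For $x\in\sigma$ let $\varphi_x\in I_P(\sigma)$ have the value $x$ at $T_{n_P}$ and $0$ at the other $T_{n_v}$, $v\in W_0^P$. The $\varphi_x$ generate $I_P(\sigma)$. For $y\in W_P^-(1)$ and $y'=n_Pyn_P^{-1}$ we have $\varphi_xT_{y'}=\varphi_{xT^P_y}$ and $T_{y'}T_{n_P}=T_{n_P}T_y$.
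\end{enumerate}
\end{prop}
See \cite[Propositions 2.9, 4.12]{A2} for (1), and \cite[Proposition 4.11]{A2} and \cite[Proposition 4.3, Remark 4.4]{A3} for (2).
Part (3) is the comparison of induction and coinduction \cite{V5}, \cite[Proposition 2.21, Lemma 2.22, (4.1)]{A2}.

\subsection{The generalized Steinberg modules}
Let $\Pi\subset\Delta\setminus\Delta_P$ be orthogonal to $\Delta_P$, and define $R$ by $\Delta_R=\Delta_P\sqcup\Pi$.
Let $W_2$ be the group $W_{\aff}(1)$ of the Levi subgroup attached to $\Pi$.
It is normal in $W_R(1)$, we have $W_R(1)=W_P(1)W_2$, and $W_P(1)\cap W_2=\Lambda(1)\cap W_2$.
We write $R\subset P(\sigma)$ if $T^P_\mu$ acts trivially on $\sigma$ for all $\mu\in\Lambda(1)\cap W_2$; the largest such $R$ is $P(\sigma)$.

In this case, for $P\subset Q\subset R$, the extension $e_Q(\sigma)$ is the $\HH_Q$-module on the space $\sigma$ where $T_w^{Q*}$ acts as $T_w^{P*}$ for $w\in W_P(1)$, and as $1$ for $w\in W_2\cap W_Q(1)$ \cite{AHV}.
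Put
\[
\St_Q^R(\sigma)=I_Q^R(e_Q(\sigma))\Big/\sum_{Q\subsetneq Q_1\subset R}I^R_{Q_1}(e_{Q_1}(\sigma)),\qquad I(P,\sigma,Q,R)=I_R(\St^R_Q(\sigma)),
\]
and $\Delta_{Q^c}=\Delta_P\cup(\Delta_R\setminus\Delta_Q)$.
We have $I(P,\sigma,Q)=I(P,\sigma,Q,P(\sigma))$.
We keep $R$ in the notation because $P(\sigma)$ can grow under duality or reduction.
On the right of (T) and (D), $R$ is understood to be $P(\sigma)$ and $P(\sigma)'$ respectively.

\subsection{Reduction to an affine Hecke algebra}\label{sub:red}
Keep $P\subset R$.
Let $\Phi$ be the system of \emph{coroots} spanned by $\Pi$. From now on we call its elements roots and identify $\Pi$ with its base.
Let $\WW$ be its Weyl group, $w_0$ the longest element, and $X$ the projection of $\nu(\Lambda)$ to $\R\Phi$.
There is a surjection $W_R(1)\to\WW\ltimes X$, $w\mapsto\bar w$.
Let $H$ be the Iwahori--Hecke algebra of $\WW\ltimes X$ over $\Z$, with the parameters $q_s$ of $\HH_R$, and $H_0$ the subalgebra spanned by $\WW$.
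It has the anti-involution $\zeta$ and the involution $T_w^\dagger=\det(w)T_w^*$, where $\det$ is the determinant of the linear part.
We write $M^\dagger$ for the twist of an $H$-module $M$.

Let $\II$ be the module of linear forms $\varphi\colon H\to\Z$ with $\varphi(YT^*_\lambda)=\varphi(Y)$ for $Y\in H$ and dominant $\lambda\in X$.
Put $\varphi(v)=\varphi(T_v^*)$ for $v\in\WW$.
For $J\subset\Pi$ let $\II_J$ consist of the $\varphi$ for which this function is right $\WW_J$-invariant, and put
\[
\St_J=\II_J\Big/\sum_{K\supsetneq J}\II_K,\qquad J^c=\Pi\setminus J,\qquad J'=-w_0J.
\]
Put $\Pi_w=\{\alpha\in\Pi\mid w\alpha>0\}$ and $D_J=\{w\in\WW\mid\Pi_w=J\}$.
Let $\delta_w$ and $g_w$ be the characteristic functions of $\{w\}$ and $w\WW_{\Pi_w}$.

\begin{lem}\label{lem:red}
Let $R\subset P(\sigma)$ and let $M$ be an $H$-module.
\begin{enumerate}
\item Let $T_w$, for $w\in yW_2$ with $y\in W_P(1)$, act on $\sigma\otimes_\Z M$ by $T^P_y\otimes T_{\bar w}$. This defines an $\HH_R$-module $\sigma\boxtimes M$.
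We have $(\sigma\boxtimes M)^\dagger=\sigma^\dagger\boxtimes M^\dagger$, and $(\sigma\boxtimes M)^*=\sigma^*\boxtimes M^*$ if $M$ is $\Z$-free of finite rank.
\item $\II$ is the group of all functions $\WW\to\Z$, the $\II_J$ are submodules, and $\St_J$ has the basis $\{g_w\mid w\in D_J\}$.
\item $\St_Q^R(\sigma)\simeq\sigma\boxtimes\St_J$ for $J=\Delta_Q\setminus\Delta_P$.
\end{enumerate}
\end{lem}
\begin{proof}
Counting hyperplanes gives $\ell_R(w)=\ell_P(y)+\ell(\bar w)$, so the braid relations hold.
The quadratic relation for $s\in W_P(1)$ is a relation of $\HH_P$.
For $s\in W_2$ it holds because $c_s$ is a sum of $q_s-1$ elements $T_t$ with $t\in Z_\kappa\cap W_2$.
It follows also that $T_w^*$ acts by $T_y^{P*}\otimes T^*_{\bar w}$.
Since $(-1)^{\ell(w)}=(-1)^{\ell(y)}\det(\bar w)$, we get (1).

Let $\one_P$ be the trivial module over $\Z$, on which each $T_y^{P*}$ acts by $1$.
By (1), $T_w^*\mapsto T^*_{\bar w}$ is a surjective homomorphism from $\HH_R$ to $H$, and it embeds $\II$ in $I_P^R(\one_P)$.
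With rational coefficients both spaces have dimension $\#\WW$, by the Bernstein presentation.
So every element of $I^R_P(\one_P)$ factors through $H$, and $\II=I_P^R(\one_P)=\Z^{\WW}$.

The map $x\otimes\varphi\mapsto\varphi(1)x$ is linear for $j_P^{-*}$.
The adjoint map $\sigma\boxtimes\II\to I^R_P(\sigma)$ sends $x\otimes\varphi$ to the element with values $\varphi(v)x$ at $T^*_{n_v}$, so it is bijective.
By Proposition~\ref{prop:known}(1), $I^R_Q(e_Q(\sigma))$ corresponds to the right $\WW_J$-invariant functions.
Finally $g_w\in\delta_w+\sum_{v>w}\Z\delta_v$, so the $g_w$ with $\Pi_w\supset J$ form a basis of $\II_J$. This gives (2) and (3).
\end{proof}

For a simple reflection $s\in\WW$ and $v<sv$ we have
\begin{equation}\label{eq:act}
(\varphi T_s^*)(v)=\varphi(sv),\quad(\varphi T_s^*)(sv)=q_s\varphi(v)+(1-q_s)\varphi(sv),\quad\delta_{sv}T_s=\delta_v.
\end{equation}

\section{Twist}\label{sec:twist}
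\subsection{Parabolic induction}
By Proposition~\ref{prop:known}(2), we have to compare $I_P$ with $I'_P$.

\begin{prop}\label{prop:ind}
\begin{enumerate}
\item If $\sigma$ is finitely generated projective over $C$, then $I_P(\sigma)\sim I'_P(\sigma)$.
\item Let $p$ be nilpotent in $C$ and $\sigma$ of finite length over $C$.
Then $I_P(\sigma)\simeq I'_P(\sigma)$ if and only if $I_P(\tau)$ is simple for every composition factor $\tau$ of $\sigma$.
\end{enumerate}
\end{prop}

Put $\lambda=\lambda_P$ and $l=\ell(\lambda)$. We use two maps, both natural in $\sigma$:
\[
U\colon I_P(\sigma)\to I_P(\sigma),\quad (U\varphi)(Y)=\varphi(T_\lambda Y)(T_\lambda^P)^{-1};\qquad i\colon\sigma\to I_P(\sigma),\quad i(x)=\varphi_xT_{n_P}.
\]
Both are linear for the action of $\HH_P^-$ through $j_P^-$: the first because $T^P_\lambda$ is central, the second by Proposition~\ref{prop:known}(3).
We have $i(x)(1)=x$ and $Ui=i$.

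The homomorphism $\deg(n_v\mu)=\sum_{\alpha\in\Sigma^+\setminus\Sigma^+_P}\langle\alpha,\nu(\mu)\rangle$ on $W_P(1)$ grades $\HH_P$, and $\deg\lambda=l$.
Let $\sigma_z$ be $\sigma((z))$, with $T_w^P$ acting by $z^{-\deg w}\sigma(T^P_w)$.

\begin{lem}\label{lem:generic}
For any $\sigma$, the powers of $U$ on $I_P(\sigma_z)$ converge $z$-adically to a projector onto $i(\sigma_z)$.
There is a $C((z))$-linear isomorphism $I_P(\sigma_z)\simeq I'_P(\sigma_z)$.
\end{lem}
\begin{proof}
Let $\HH_f$ be the subalgebra spanned by the $T_{n_vt}$ with $v\in W_0$, $t\in Z_\kappa$.
Put $L=\{\varphi\in I_P(\sigma_z)\mid\varphi(\HH_f)\subset\sigma[[z]]\}$.
It is stable under $\HH_f$, it contains $i(\sigma[[z]])$, and Proposition~\ref{prop:known}(1) identifies it with $\sigma[[z]]^{W_0^P}$.
We first prove
\begin{equation}\label{eq:bound}
\varphi(T_w)\in z^{-\ell(w)}\sigma[[z]]\qquad(\varphi\in L,\ w\in W(1)).
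\end{equation}
By induction on the length and \eqref{eq:E}, we may replace $T_w$ by $E_o(w)$, where $o\cdot w=o_-$.
Write $w=n_vy$ with $v\in W_0^P$, $y\in W_P(1)$, and take $k$ with $y\lambda^k\in W_P^-(1)$.
By \eqref{eq:len}, $\ell(w\lambda^k)=\ell(v)+\ell(y\lambda^k)$. Hence
\[
E_o(w)T^*_{\lambda^k}=p^aE_o(n_v)E_{o\cdot n_v}(y\lambda^k)=p^aE_o(n_v)\,j_P^{-*}(Y),
\]
with $Y\in\HH_P^-$ homogeneous of degree $\deg y+kl$.
So $\varphi(E_o(w))=p^a\varphi(E_o(n_v))Y(T_\lambda^P)^{-k}$ lies in $z^{-\deg y}\sigma[[z]]$.
As $\deg y\le\ell(w)$ by \eqref{eq:len}, we get \eqref{eq:bound}.

Next we prove, for $\varphi\in L$ and $v\in W_0^P\setminus\{1\}$,
\begin{equation}\label{eq:U}
(U\varphi)(1)\equiv\varphi(1),\qquad(U\varphi)(T^*_{n_v})\equiv0\pmod{z\sigma[[z]]}.
\end{equation}
The first congruence follows from \eqref{eq:bound}, since $T_\lambda-T^*_\lambda$ is a combination of elements of length $<l$.
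For the second write $v=v_1v_2$ with $v_1\in W_{0,P}$ and $1\neq v_2\in{}^PW_0$.
Then $T_\lambda$ commutes with $T^*_{n_{v_1}}$, and
\[
\varphi(T_\lambda T^*_{n_v})=(\varphi T^*_{n_{v_1}})(T_\lambda T^*_{n_{v_2}}),\qquad T_\lambda T^*_{n_{v_2}}\in\Z E_{o_+}(\lambda n_{v_2}).
\]
By \eqref{eq:len}, $\ell(\lambda n_{v_2})=l-\ell(v_2)<l$. So \eqref{eq:bound} applies again.

We have $L=i(\sigma[[z]])\oplus\{\varphi\in L\mid\varphi(1)=0\}$.
The operator $U$ is the identity on the first summand and maps the second into $zL$.
Hence $U^kL\subset i(\sigma[[z]])+z^kL$, and $U^k$ converges to a projector $i\circ f$.
Here $f\colon I_P(\sigma_z)\to\sigma_z$ is linear for $j_P^-$, because $\HH$ acts continuously by \eqref{eq:bound}.
By \eqref{eq:U}, $f(\varphi)\equiv\varphi(1)$ for $\varphi\in L$.
So $\Psi(\varphi)(Y)=f(\varphi Y)$ defines a homomorphism $I_P(\sigma_z)\to I'_P(\sigma_z)$.
In the coordinates $\varphi(T^*_{n_v})$ it preserves $\sigma[[z]]^{W_0^P}$ and is the identity modulo $z$. Therefore it is bijective.
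\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
(1) Consider the submodule $\sigma[z^{\pm1}]\subset\sigma_z$.
The characteristic polynomials on $I_P(\sigma[z^{\pm1}])$ and $I'_P(\sigma[z^{\pm1}])$ have coefficients in $C[z^{\pm1}]\subset C((z))$, and they agree by the lemma. Put $z=1$.

(2) First let $p=0$ in $C$, and let $\mathcal O$ be the class of $\lambda$.
For $\mu\in\mathcal O\setminus\{\lambda\}$ the vectors $\nu(\mu)$ and $\nu(\lambda)$ lie in no common closed chamber.
So \eqref{eq:E} gives $z_{\mathcal O}E_o(\lambda)=E_o(\lambda)^2$.
Taking $o=o_-$, we see that $z_{\mathcal O}$ acts on any $I_P(\sigma)$ through the action of $T_\lambda^P$ on $\sigma$.
Taking $o=o_+$, we then get $U^2=U$.
By the lemma, $U\varphi=i((U\varphi)(1))$ on $I_P(\sigma_z)$.
The same identity holds on $I_P(\sigma[z^{\pm1}])$, and hence on its quotient $I_P(\sigma)$.

Now let $p^m=0$. We get $UI_P(\sigma)\subset i(\sigma)+I_P(p\sigma)$, so $U^m=i\circ f$ is a projector onto $i(\sigma)$.
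As before, $f$ defines a homomorphism $\Psi_\sigma\colon I_P(\sigma)\to I'_P(\sigma)$.
It is natural in $\sigma$, and nonzero if $\sigma\ne0$.
Its source and target have the same length over $C$.
Hence $\Psi_\tau$ is bijective if $I_P(\tau)$ is simple. The ``if'' part follows by exactness.

Conversely, an isomorphism $I_P(\sigma)\to I'_P(\sigma)$ is adjoint to a $j_P^-$-linear map $I_P(\sigma)\to\sigma$.
This map kills $\ker f$, which is the kernel of $T_\lambda^m$.
So the isomorphism factors through $\Psi_\sigma$, and $\Psi_\sigma$ is injective.
By exactness and lengths, $\Psi_\tau$ is bijective for every subquotient $\tau$ of $\sigma$.

Let $\tau$ be a composition factor and $M\ne0$ a submodule of $I_P(\tau)$.
Since $\Psi_\tau$ is injective, $f(M)\ne0$, so $MT_\lambda^m$ meets $i(\tau)$ nontrivially.
As $\tau$ has finite length over $C$, it is simple over $\HH_P^-$. Hence $i(\tau)\subset M$.
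We have $\ell(\lambda n_P^{-1})=l-\ell(n_P)$, so
\[
i(x)T_{\lambda n_P^{-1}}=\varphi_xT_{n_P\lambda n_P^{-1}}=\varphi_{xT^P_\lambda}.
\]
These elements generate $I_P(\tau)$. Thus $M=I_P(\tau)$.
\end{proof}

\subsection{Steinberg modules}\label{sub:St}
Until subsection~\ref{sub:rings}, $P\subset R$ are fixed as in subsection~\ref{sub:red}.
We say that $C$ is \emph{good} if
\[
\St_Q^R(\sigma)^\dagger\simeq\St^R_{Q^c}(\sigma^\dagger)
\]
for every $Q$ between $P$ and $R$ and every $\sigma$ over $C$ with $R\subset P(\sigma)$.
For $R=G$ this is formula (T).

We say that we are in the \emph{equal parameter case} if $\Phi$ is irreducible and all parameters of $H$ equal one integer $q$.
An example is a split group with irreducible root system, with $P$ minimal and $R=G$.
In this case put $[k]=(q^k-1)/(q-1)$ and $[k]!=[1]\cdots[k]$. With $h$ the Coxeter number, put
\[
N=\begin{cases}1&(\text{type }A_1),\\ [h]!&(\text{type }A_n,\ n\ge3),\\ [h]\,[h-2]!&(\text{otherwise}).\end{cases}
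\]

\begin{thm}\label{thm:St}
\begin{enumerate}
\item There is an integer $d$, prime to $p$, such that every ring in which $d$ is invertible is good.
\item In the equal parameter case, $C$ is good if and only if $C\simeq C_1\times C_2$, where $N$ is invertible in $C_1$, and in $C_2$ we have $q=1$ and $\#\WW$ is invertible.
In type $G_2$, replace $\#\WW$ by $3$. Either factor may be zero.
\end{enumerate}
\end{thm}

By Lemma~\ref{lem:red}, $C$ is good if $\St_J^\dagger\otimes C\simeq\St_{J^c}\otimes C$ for all $J$.
The converse holds too: take $\sigma=\one_P$ and use the elements $T_w$ with $w\in yW_2$, $\ell_P(y)=0$, whose images $\bar w$ exhaust $\WW\ltimes X$.
So we only have to study the lattices $\St_J$.

We use the Bernstein presentation \cite[Section 3]{Lu}, after adjoining the $q_s^{-1/2}$.
For dominant $\lambda\in X$ put $y_\lambda=q_\lambda^{-1/2}T_{-\lambda}$ and $\chi(\lambda)=q_\lambda^{1/2}$, and extend multiplicatively.
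The elements of $\II$ are characterized by $\varphi(Yy_\lambda)=\chi(\lambda)\varphi(Y)$.
We have $y_\lambda T_v^*\in T^*_vy_{v^{-1}\lambda}+\sum_{v'<v}T^*_{v'}\R[y]$. Therefore
\begin{equation}\label{eq:tri}
g_wy_\lambda\in\chi(w^{-1}\lambda)g_w+\sum_{v>w}\R g_v.
\end{equation}

\subsection{A pairing}
\begin{prop}\label{prop:pair}
Over $\Z$ we have $(\St_J^\dagger)^*\simeq\St_{(J^c)'}$.
\end{prop}
\begin{proof}
Put $Y^\circ=\zeta(Y^\dagger)$, so that $(T_s^*)^\circ=1-q_s-T_s^*$ and $y_\lambda^\circ=y_{-\lambda}$. On $\II$ define
\[
\langle\varphi,\psi\rangle=\sum_{v\in\WW}\det(v)\varphi(v)\psi(vw_0).
\]
We claim that $\langle\varphi Y,\psi\rangle=\langle\varphi,\psi Y^\circ\rangle$.
For $Y=T_s^*$, each pair $\{v,sv\}$ contributes a $2\times2$ determinant.
By \eqref{eq:act}, $T^*_s$ acts on both rows by the same matrix of trace $1-q_s$. So the claim holds for $Y\in H_0$.

By \eqref{eq:tri}, $\delta_{w_0}y_{-\lambda}=\chi(\lambda)\delta_{w_0}$, and we have $\langle\varphi,\delta_{w_0}\rangle=\varphi(1)$.
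So the claim holds for $\psi=\delta_{w_0}$ and $Y=y_\lambda$.
It follows for $\psi=\delta_{w_0}$ and all $Y$, since the products $T_vy_\lambda$ span $H\otimes\R$.
As $\delta_{w_0}$ generates $\II$, the claim is proved.

The intersection $v\WW_J\cap w\WW_Kw_0$ is empty or a coset of $\WW_{J\cap K'}$.
Hence $\II_J$ and $\II_K$ are orthogonal if $J\cap K'\ne\emptyset$.
For $K'=J^c$ the pairing therefore descends to $\St_J\times\St_K$.
Let $v\in D_J$ and $w\in D_K$. Then $ww_0\in D_J$, and it is the longest element of $w\WW_Kw_0$.
So $\langle g_v,g_w\rangle$ vanishes unless $v\le ww_0$, and it is $\pm1$ for $v=ww_0$.
The map $w\mapsto ww_0$ is a bijection $D_K\to D_J$, so the pairing is perfect.
\end{proof}

Suppose that $p$ is invertible in $C$.
Call a bilinear form on $\St_J\otimes C$ \emph{admissible} if the $T_s$ ($s\in\WW$ simple) and the $T^*_\lambda$ ($\lambda$ dominant) are self-adjoint.

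\begin{lem}\label{lem:form}
Homomorphisms $\St_J^\dagger\otimes C\to\St_{J^c}\otimes C$ correspond bijectively to admissible forms on $\St_J\otimes C$, compatibly with base change.
Isomorphisms correspond to perfect forms.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:pair}, such a homomorphism is a homomorphism $\St_J\otimes C\to(\St_{J'}\otimes C)^*$.
The automorphism $\omega$ of $H$ induced by $-w_0$ carries $\St_{J'}$ to $\St_J$.
So it is a form $B$ on $\St_J\otimes C$ with $B(mY,m')=B(m,m'\omega\zeta(Y))$.
For the form $B(m,m'(T^*_{w_0})^{-1})$, the adjoint of $Y$ is
\[
Y^\bullet=(T^*_{w_0})^{-1}\omega\zeta(Y)T^*_{w_0}.
\]
This anti-automorphism fixes $T_s$. It fixes $T_\lambda^*$ because $T^*_{w_0\lambda}T^*_{w_0}=T^*_{w_0}T^*_\lambda$.
These elements and their inverses generate $H[1/p]$.
\end{proof}

\subsection{The integer $d$}
Let $s=s_\alpha$ be a simple reflection of $\WW$.
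The elements $w$ and $sw$ correspond to adjacent chambers, separated by the wall of $w^{-1}\alpha$.
We have $\Pi_w=\Pi_{sw}$ unless $\pm w^{-1}\alpha$ is simple.
The set $D_J$ corresponds to a convex cone, so it is connected by such steps, and only walls of non-simple roots are crossed.

Let $q_F$ be the residue cardinality of $F$, and define $m_0$ by $q_F^{m_0}=\max_{\gamma\in\Phi}\chi(\gamma)^2$.

\begin{lem}\label{lem:regular}
Let $k$ be an algebraically closed field in which $q_F^j\ne0,1$ for $1\le j\le2m_0$.
Then $\St_J\otimes k$ is simple and has a perfect admissible form.
\end{lem}
\begin{proof}
If $w\ne1$, there are $\alpha\in\Pi$ and $\gamma>0$ with $w^{-1}\alpha=-\gamma$, and $\chi(\alpha)^2\chi(\gamma)^2\neq1$ in $k$.
So the weights in \eqref{eq:tri} are distinct.

For $s=s_\alpha$, Lusztig's relation provides an element $\eta\in H\otimes k$ with
\[
y_\lambda\eta=\eta y_{s\lambda},\qquad\eta^2=\prod_\pm(a-y_{\pm\alpha})(b+y_{\pm\alpha}).
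\]
Here $a=\chi(\alpha)=(q_sq_s^*)^{1/2}$ and $b=(q_s/q_s^*)^{1/2}$, where $q_s^*$ is the parameter of the next wall parallel to that of $s$.
A non-simple positive root $\gamma$ conjugate to $\alpha$ has a simple root conjugate to $\alpha$ in its support.
So $\chi(\gamma)>a\ge b^{\pm1}$ in $\R$, and therefore $\chi(\gamma)^{\pm2}\ne a^2,b^2$ in $k$.
Hence $\eta$ is bijective between the weight spaces of adjacent elements of $D_J$, and $\St_J\otimes k$ is simple.

Its dual with respect to $\bullet$ is simple with the same weights.
Both are quotients of the module induced from one of these weights, in which that weight occurs once. So they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:St}(1)]
By Lemmas~\ref{lem:form} and \ref{lem:regular} in characteristic $0$, the group $\Hom_H(\St_J^\dagger,\St_{J^c})$ is free of rank one, and a generator $\phi_J$ is an isomorphism over $\Q$.
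Put $d=\prod_J|\det\phi_J|$.

The map $\phi_J$ is nonzero modulo every prime $r$. So $r\nmid\det\phi_J$ if $\St_J\otimes\overline{\mathbb F}_r$ is simple.
This is the case for $r=p$.
Indeed, $\one_P\boxtimes\St_J$ then becomes the module $I(B,\one,Q)$ for the Levi subgroup of $R$, with $B$ minimal, and this module is simple by \cite[Theorem 1.1]{A1}.
\end{proof}

The proof also shows that every prime divisor of $d$ divides $\prod_{j=1}^{2m_0}(q_F^j-1)$.

\subsection{Weights in the equal parameter case}
From here to subsection~\ref{sub:rings} we are in the equal parameter case.
We number roots as in \cite{Bo}, and use the facts on root systems and degrees found there.

For $\lambda\in\Z\Phi$ we have $\chi(\lambda)=q^{\hgt\lambda}$.
To treat the case $q=1$ in $C$ together with the others, put
\[
x_\lambda=(y_\lambda-1)/(q-1)\in H\otimes\Q\qquad(\lambda\in\Z\Phi).
\]
Let $\mathcal A$ be the $\Z[1/p]$-algebra generated by the $x_\lambda$, and $\widetilde H$ the algebra generated by $\mathcal A$ and $H_0$.
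For $s=s_\alpha$, the Bernstein relation becomes
\begin{equation}\label{eq:B}
T_sx_\lambda=x_{s\lambda}T_s+\frac{y_\lambda-y_{s\lambda}}{1-y_{-\alpha}}.
\end{equation}
The last term lies in $\mathcal A$. So $\widetilde H$ preserves $\II[1/p]$ and acts on $\St_J[1/p]$.
Formula \eqref{eq:tri} holds for $x_\lambda$, with diagonal entry $[\hgt w^{-1}\lambda]$.
Put $\eta_s=x_{-\alpha}T_s+1$. From \eqref{eq:B} we get
\begin{equation}\label{eq:eta}
x_\lambda\eta_s=\eta_sx_{s\lambda},\qquad\eta_s^2=(x_\alpha-1)(x_{-\alpha}-1),\qquad T_sx_{-\alpha}+1=-y_\alpha\eta_s.
\end{equation}

Let $k$ be a field of positive characteristic different from $p$, and let $e$ be the least positive integer with $[e]=0$ in $k$.
Then $[a]=[b]$ in $k$ if and only if $a\equiv b\pmod e$.
So the weights of $\mathcal A$ on $M=\St_J\otimes k$ are the maps
\[
\chi_w\colon\Z\Phi\to\Z/e,\quad\lambda\mapsto\hgt w^{-1}\lambda\qquad(w\in D_J).
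\]
We write $M_w$ for the generalized weight space of $\chi_w$, for any $w\in\WW$.
Put $\Gamma=\{u\in\WW\mid\chi_u=\chi_1\}$, so that $\dim M_w=\#(w\Gamma\cap D_J)$.
The space $M_w+M_{sw}$ is stable under $T_s$.
The map $\eta_s\colon M_w\to M_{sw}$ is bijective if $\hgt w^{-1}\alpha\not\equiv\pm1\pmod e$.

Fix $s$ and order the pairs $\{v<sv\}$ totally, so that $\ell(v)$ is non-decreasing.
Each final segment is an upper set for the Bruhat order.
By \eqref{eq:act} and \eqref{eq:tri}, these segments define a filtration of $M$ stable under $T_s$ and $\mathcal A$, in which the first pair gives a quotient.
The graded pieces have bases indexed by $\{v,sv\}\cap D_J$.
If both $v$ and $sv$ lie in $D_J$, then
\begin{equation}\label{eq:piece}
\text{the piece has a basis }m,\ mT_s,\text{ where $m$ is an eigenvector of weight }\chi_{sv}.
\end{equation}
In particular $m\eta_s\ne0$.

Call $M$ \emph{self-dual} if it has a perfect form for which the $T_s$ and the $x_\lambda$ are self-adjoint.
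Distinct weight spaces are then orthogonal. By the last formula of \eqref{eq:eta},
\begin{equation}\label{eq:rank}
\eta_s\colon M_w\to M_{sw}\ \text{ and }\ \eta_s\colon M_{sw}\to M_w\ \text{ have the same rank.}
\end{equation}

\begin{prop}\label{prop:field}
If $N\ne0$ in $k$, then every $\St_J\otimes k$ is simple over $\widetilde H$.
If $N=0$ in $k$, then some $\St_J\otimes k$ is not self-dual.
\end{prop}
The proof occupies the next three subsections.
Apart from type $A_1$, we have $N\ne0$ exactly when $e>h$, or $e=h-1$ and the type is not $A_n$ with $n\ge3$.

\subsection{The finite Hecke algebra}
Let $P_K(t)$ be the Poincar\'e polynomial of $\WW_K$.
Call $K\subset\Pi$ \emph{closed} if the polynomial $P_{K\cup\{\alpha\}}/P_K$ vanishes at $q\in k$ for every $\alpha\in\Pi\setminus K$.
The trivial and sign characters of $H_0$ are $T_s^*\mapsto1$ and $T^*_s\mapsto-q$. They are exchanged by $\dagger$.

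\begin{lem}\label{lem:closed}
As an $H_0$-module, $\St_K\otimes k$ has a trivial quotient if and only if $K$ is closed.
If $K\ne\emptyset$ and $e>2$, it has no sign quotient.
\end{lem}
\begin{proof}
By \eqref{eq:act}, $\II_K$ is generated over $H_0$ by the characteristic function of $w_0\WW_K$, and this function is fixed by $T_s^*$ for $s$ in $K'$.
This gives the second assertion.
It also shows that there is at most one trivial-equivariant linear form on $\II_K\otimes k$, up to scalars.
By \eqref{eq:act}, $\varphi\mapsto\sum_{\Pi_v\supset K}q^{-\ell(v)}\varphi(v)$ is one.
On $\II_L$, for $L\supset K$, it is $(P_L/P_K)(q^{-1})$ times the corresponding form for $L$.
Since $P_L/P_K$ is palindromic, the first assertion follows.
\end{proof}

\begin{lem}\label{lem:finite}
Suppose that $e$ divides a degree of $\WW$.
Suppose also that $e>2$, or that the rank is at least $3$, or that the type is $B_2$ and $k$ has characteristic $2$.
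Then for some $J$ the $H_0$-modules $\St_J^\dagger\otimes k$ and $\St_{J^c}\otimes k$ are not isomorphic.
\end{lem}
\begin{proof}
We have $P_\Pi(q)=0$. If $e>2$, take $J$ maximal with $P_J(q)\ne0$.
It is closed and $J^c\ne\emptyset$, so Lemma~\ref{lem:closed} applies.

Let $e=2$, so that $q=-1$ and the two characters coincide, and let the rank be at least $3$.
It suffices to find a closed $J$ such that $J^c$ is not closed.
If $\alpha$ lies on a simple edge of the diagram, then $\{\alpha\}$ is not closed, because $[3]=1$.
Except in type $A_n$ with $n$ even, we can choose such an $\alpha$ so that $\WW_{\Pi\setminus\{\alpha\}}$ has fewer even degrees than $\WW$; then $J=\Pi\setminus\{\alpha\}$ is closed.
Take $\alpha_1$ in type $A_n$, $\alpha_n$ in type $D_n$, and $\alpha_2$ in type $E_6$.
In the other types all degrees are even and any such $\alpha$ works.
In type $A_n$ with $n\ge4$ even, take $J^c=\{\alpha_1,\alpha_n\}$.
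The indices for $J$ are $[n]=0$, and the index for adding $\alpha_2$ to $J^c$ is $[3]$.

In type $B_2$ and characteristic $2$ we have $H_0\otimes k=k[\WW]$, and $\dagger$ is trivial on it.
Let $\#J=1$. Then $\St_J\otimes k$ is the space of functions on the vertices of a square, modulo constants.
Let $s,t$ be the simple reflections, where $s$ fixes a vertex.
Then $(s-1)(t-1)$ acts by zero and $(t-1)(s-1)$ does not.
For $J^c$ the roles of $s$ and $t$ are exchanged.
\end{proof}

\subsection{The case $N\neq0$}
We prove the first half of Proposition~\ref{prop:field}.
In type $A_1$ the modules have dimension one.
In type $A_2$ with $e=2$, the modules with $\#J=1$ have dimension two.
They have no one-dimensional quotient by Lemma~\ref{lem:closed}, so they are simple.

If $e>h$, the only roots of height $\equiv1$ are the simple ones.
So $\Gamma=\{1\}$, and $\eta_s$ is bijective between the weight spaces of adjacent elements of $D_J$. Hence $M$ is simple.

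It remains to treat $e=h-1\ge3$ in types other than $A$.
Let $\beta$ be the highest root. Exactly one simple root $\alpha_0$ is not orthogonal to $\beta$, and $\langle\alpha_0,\beta^\vee\rangle=1$.
Put $\beta'=\beta-\alpha_0=-s_\beta\alpha_0$. This is the only root of height $h-2$.
The roots of height $\equiv0$ are $\pm\beta$, and the set of those of height $\equiv1$ is $\Pi\cup\{-\beta'\}$.
If $u\in\Gamma$ fixes $\beta$, then $-\beta'\notin u\Pi$ because $\langle-\beta',\beta^\vee\rangle<0$, and so $u=1$.
Hence $\Gamma=\{1,s_\beta\}$.

Write $D_J=D^1\sqcup D^2$, according as $w\alpha_0$ and $w\beta'$ have the same or opposite signs.
Both sets are convex, and $\eta_s$ is bijective along every step inside either of them.
For $w\in D_J$ we have $ws_\beta\in D_J$ exactly when $w\in D^2$, and then $ws_\beta\in D^2$.
So $\dim M_w=j$ for $w\in D^j$.

Suppose $D^2\ne\emptyset$. It meets both sides of the wall of $\beta$, so it contains a pair $v<sv$ with $s=s_\alpha$ and $v\beta=\alpha$.
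Then $M_v=M_{sv}$ is the piece \eqref{eq:piece}. By \eqref{eq:B},
\[
mT_s\bigl(x_\lambda-[\chi_v(\lambda)]\bigr)=\langle\lambda,\alpha^\vee\rangle\,q^{\chi_v(\lambda)}\,m.
\]
Since $\langle v\beta',\alpha^\vee\rangle=1$, the element $x_{-v\beta'}$ is not a scalar on $M_v$.
So the only $\mathcal A$-stable line in $M_v$ is $km$, and it is not stable under $T_s$.
Transporting by the maps $\eta$, we obtain two facts.
A submodule contains all or none of the $M_w$ with $w\in D^2$, and meets them trivially in the latter case.
Moreover $x_{-w\beta'}$ is not a scalar on $M_w$ for any $w\in D^2$.

A submodule also contains all or none of the lines $M_w$ with $w\in D^1$.
If both sets are nonempty, take adjacent elements $w\in D^2$ and $tw\in D^1$.
On $M_w$ we have $\eta_t^2=(x_{w\beta'}-1)(x_{-w\beta'}-1)$.
The first factor is invertible, since $e-1\not\equiv1$, and the second is nonzero.
So $\eta_t$ is nonzero in both directions between $M_w$ and $M_{tw}$. Hence $M$ is simple.

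\subsection{The case $N=0$}
We use two consequences of \eqref{eq:rank}.

\begin{lem}\label{lem:line}
Let $w,sw\in D_J$. If one of $M_w$, $M_{sw}$ is a line and $\eta_s^2=0$ on the other, then $M$ is not self-dual.
\end{lem}
\begin{proof}
One of the two maps in \eqref{eq:rank} is nonzero, by \eqref{eq:piece}.
If both were, their composite through the line would be nonzero.
\end{proof}

\begin{lem}\label{lem:invol}
Let $e>2$ and $J=\Pi\setminus\{\alpha_0\}$.
Suppose that $\Gamma\cap D_J$ consists of involutions and contains $s_\beta$ for a positive root $\beta$ which is not dominant.
Then $M$ is not self-dual.
\end{lem}
\begin{proof}
Let $w_J$ be the longest element of $\WW_J$, so that $w_0w_J$ is the longest element of $D_J$. It maps $J$ into $\Pi$.
If it were $s_\beta$, then $\beta$ would be orthogonal to $J$ and hence dominant.
So a shortest element $u$ of $\Gamma\cap D_J$ is different from $w_0w_J$.

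If $uJ\subset\Pi$, then $uJ=J$, because $u$ is an involution and $u\alpha_0<0$.
In that case $w_Ju$ makes every simple root negative, and $u=w_0w_J$.
Hence there is $\alpha\in J$ such that $u\alpha$ is not simple. Put $s=s_\alpha$. Then $su\in D_J$.

The pieces contributing to $M_1\oplus M_s$ come from pairs $\{v,sv\}$, with $v\in\Gamma$, which meet $D_J$. We claim that $v\in D_J$.
Otherwise $\pm v^{-1}\alpha$ is simple, and the sign is $+$ because $\hgt v^{-1}\alpha\equiv1$ and $e>2$.
Then $\Pi_v$ strictly contains $\Pi_{sv}=J$. So $v=1$ and $\alpha=\alpha_0$, a contradiction.

Thus $v^{-1}\alpha=v\alpha>0$, that is, $v<sv$.
By \eqref{eq:piece}, $\eta_s\colon M_s\to M_1$ is injective on every piece, and hence injective.
On the other hand we may choose the order so that the piece $\{u,su\}$ is a quotient of $M_1\oplus M_s$.
On this piece $\eta_s^2=0$, and $\eta_s$ maps the line of weight $\chi_s$ onto the line of weight $\chi_1$.
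So $\eta_s\colon M_1\to M_s$ is not surjective. This contradicts \eqref{eq:rank}.
\end{proof}

Now suppose that $N=0$ in $k$.
If $q\ne1$ in $k$ or $q=1$ in $k$, the proof of Lemma~\ref{lem:form} applies in the same way to $H_0$ alone: a self-dual $\St_J\otimes k$ gives an isomorphism of $H_0$-modules $\St_J^\dagger\otimes k\simeq\St_{J^c}\otimes k$.
So Lemma~\ref{lem:finite} leaves two cases: $e=2$ in type $B_2$ or $G_2$, and $3\le e\le h-2$ with $e$ dividing no degree.

\subsubsection*{Rank two and $e=2$}
Let $a$ be the short and $b$ the long simple root, and $J=\{b\}$.
Record $\chi_w$ by $(\hgt w^{-1}a,\hgt w^{-1}b)$. In order of length, the elements of $D_J$ give
\[
B_2:\ (-1,3),(2,-3),(-2,1);\qquad G_2:\ (-1,4),(3,-4),(-3,5),(2,-5),(-2,1).
\]
Modulo $2$, the weight $(1,1)$ occurs once and $(0,1)$ twice, and they are joined by $s_b$ inside $D_J$.
On the plane of weight $(0,1)$, $\eta_{s_b}^2$ is a product of two commuting nilpotent operators, so it is zero.
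Lemma~\ref{lem:line} applies.

\subsubsection*{The group $\Gamma$}
From now on $3\le e\le h-2$ and $e$ divides no degree.
Let $\rho^\vee$ be the linear form $\hgt$, and for $u\in\Gamma$ write $u^{-1}\rho^\vee=\rho^\vee-e\mu_u$.
Then $\mu_u$ is a coweight of $\Phi$, and
\begin{equation}\label{eq:mu}
\alpha\in\Pi_u\iff\langle\alpha,\mu_u\rangle\le0.
\end{equation}
The class of $\mu_u$ modulo coroots defines a homomorphism from $\Gamma$ to the fundamental group, whose image is killed by $e$.
Its kernel $\Gamma_0$ is the linear part of the stabilizer of $\rho^\vee/e$ in the affine Weyl group.
So $\Gamma_0$ is generated by the $s_\beta$ with $e\mid\hgt\beta$.

The list of degrees shows that $e$ is prime to the order of the fundamental group, so that $\Gamma=\Gamma_0$, except for $(E_7,e=16)$.
It also shows that $2e>h$, except for $(F_4,5)$, $(E_8,11)$ and $(E_8,13)$.
Recall that the number of roots of height $j>0$ is the number of degrees greater than $j$.

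\subsubsection*{The case $2e>h$}
Two distinct roots of height $e$ are orthogonal, because neither their sum nor their difference is a root.
So $\Gamma_0$ is an elementary abelian $2$-group.
For $(E_7,16)$ there is one root $\beta$ of height $e$, and $\Gamma$ is the product of $\{1,s_\beta\}$ with the stabilizer of $\beta$, which has order at most $2$.
In all cases $u^2=1$ for every $u\in\Gamma$.

No root of height $e$ is dominant.
Indeed the highest root has height $h-1$, and the height of the highest short root divides a degree: it is $n$, $2n-2$, $8$, $3$ in types $B_n$, $C_n$, $F_4$, $G_2$.
By Lemma~\ref{lem:invol}, it is enough to find a root $\beta$ of height $e$ with $(\alpha,\beta)>0$ for only one $\alpha\in\Pi$.

Suppose there is none.
Consider the graph on the roots of heights $e$ and $e-1$, in which two roots are joined if their inner product is positive. Roots of equal height are not joined.
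If $\hgt\beta=e$ and $(\alpha,\beta)>0$, then $\langle\alpha,\beta^\vee\rangle=1$, since $\hgt s_\beta\alpha>-h\geq 1-2e$.
So $\beta$ is joined to $\beta-\alpha$, and every root of height $e$ lies on at least two edges.
Since $e$ is not a degree, there are as many roots of height $e-1$ as of height $e$.
Hence the graph contains a cycle $\beta_1,\gamma_1,\dots,\beta_t,\gamma_t$, with $\hgt\beta_j=e$.

The vectors $\beta_j$ and $-\gamma_j$ have pairwise non-positive inner products, because $2e-1\ge h$.
Along an edge the cosine is at least $1/2$. Therefore
\[
\Bigl|\sum_j\Bigl(\frac{\beta_j}{|\beta_j|}-\frac{\gamma_j}{|\gamma_j|}\Bigr)\Bigr|^2\le2t-2t=0.
\]
Equality forces all these cosines to be $1/2$. So the roots have equal length and $\sum\beta_j=\sum\gamma_j$, which contradicts the heights.

\subsubsection*{The three remaining cases}
The table lists the roots $\beta_j$ of height $e$ by their coefficients, and their coroots in terms of the fundamental coweights $\varpi_j$.
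The roots of height $2e$ are $\beta_1+\beta_2$ for $(F_4,5)$, $\beta_1+\beta_2$ and $\beta_3+\beta_5$ for $(E_8,11)$, and $\beta_1+\beta_3$ for $(E_8,13)$.
So the $\beta_j$ form a base of the root system of $\Gamma$, and $\mu_u=\sum c_j\beta_j^\vee$ with $c_j\ge0$.
\[
\begin{array}{c|c|c|l}
(F_4,5)&\beta_1&0122&-\varpi_1+\varpi_4\\
&\beta_2&1220&\varpi_2-\varpi_4\\
&\beta_3&1121&2\varpi_1-2\varpi_2+\varpi_3\\\hline
(E_8,11)&\beta_1&01122221&-\varpi_1+\varpi_7\\
&\beta_2&12232100&\varpi_2-\varpi_7\\
&\beta_3&11232110&-\varpi_2+\varpi_4-\varpi_6+\varpi_7-\varpi_8\\
&\beta_4&11222210&\varpi_3-\varpi_4+\varpi_6-\varpi_8\\
&\beta_5&11122211&\varpi_1-\varpi_3+\varpi_6-\varpi_7+\varpi_8\\
&\beta_6&11222111&\varpi_3-\varpi_4+\varpi_5-\varpi_6+\varpi_8\\\hline
(E_8,13)&\beta_1&11233210&-\varpi_2+\varpi_5-\varpi_8\\
&\beta_2&12232210&\varpi_2-\varpi_5+\varpi_6-\varpi_8\\
&\beta_3&12232111&\varpi_2-\varpi_6+\varpi_8\\
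&\beta_4&11232211&-\varpi_2+\varpi_4-\varpi_5+\varpi_6-\varpi_7+\varpi_8\\
&\beta_5&11222221&\varpi_3-\varpi_4+\varpi_7
\end{array}
\]

For $(F_4,5)$ take $J=\Pi\setminus\{\alpha_4\}$ and $\xi=\alpha_2+3\alpha_3$.
For $(E_8,11)$ take $J=\Pi\setminus\{\alpha_7\}$ and $\xi=\alpha_2+3\alpha_3+6\alpha_4+8\alpha_5+4\alpha_6$.
In both cases $\langle\xi,\beta_1^\vee\rangle=0$, and $\langle\xi,\beta_j^\vee\rangle=1$ for $j>1$.
If $u\in\Gamma\cap D_J$, then \eqref{eq:mu} gives $\langle\xi,\mu_u\rangle\le0$, so $\mu_u$ is a multiple of $\beta_1^\vee$.
Hence $\Gamma\cap D_J=\{s_{\beta_1}\}$, and Lemma~\ref{lem:invol} applies.

For $(E_8,13)$ take $J=\Pi\setminus\{\alpha_3,\alpha_7\}$ and $s=s_{\alpha_3}$.
Let $u\in\Gamma$ be such that $u$ or $su$ lies in $D_J$. Then $\Pi_u\supset J$, since $-u^{-1}\alpha_3$ is not simple.
The element $\alpha_2+2\alpha_5+2\alpha_6+\alpha_8$ vanishes on every $\beta_j^\vee$.
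So by \eqref{eq:mu}, $\alpha_2,\alpha_5,\alpha_6,\alpha_8$ all vanish on $\mu_u$.
This gives $c_1=c_3=2c_2=2c_4$ and
\[
\mu_u=c_4\varpi_3+(c_5-c_4)\beta_5^\vee.
\]
From $\alpha_4$ we see that $c_5-c_4$ is a non-negative integer. Also $c_5\in\{0,1\}$, because $\beta_5$ is orthogonal to the other $\beta_j$.
Thus $\mu_u\in\{0,\varpi_3,\beta_5^\vee\}$.

In the first two cases $u$ preserves $\Pi\setminus\{\alpha_3\}$, which is the only subdiagram of type $A_1\times A_6$.
Then $u\alpha_7$ and $su\alpha_7$ are positive, contrary to the assumption.
So $u=s_{\beta_5}$. As $\hgt u^{-1}\alpha_3=-12$, both $u$ and $su$ lie in $D_J$.
Hence $M_u$ and $M_{su}$ are lines on which $\eta_s^2=0$, and Lemma~\ref{lem:line} applies.
This completes the proof of Proposition~\ref{prop:field}.

\subsection{Good rings}\label{sub:rings}
\begin{proof}[Proof of Theorem~\ref{thm:St}(2)]
Let $r\nmid pN$ be a prime.
The map $\phi_J$ gives an admissible form on $\St_J[1/p]$ which is nonzero modulo $r$, and the $x_\lambda$ are self-adjoint for it.
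Its radical modulo $r$ is a proper $\widetilde H$-submodule, hence zero by Proposition~\ref{prop:field}.
So every prime divisor of $d$ divides $N$, and $C_1$ is good.

The ring $C_2$ is an algebra over $\Z/m$, where $m\mid q-1$ and $m$ is prime to $\#\WW$ (to $3$ in type $G_2$).
On $\St_J\otimes\Z/m$ the translations act trivially.
This module is the reduction of the $\Z[\WW]$-lattice $\overline{\St}_J$ defined by the same quotient of spaces of functions.
By Lemma~\ref{lem:form}, we need a perfect invariant form on $\overline{\St}_J\otimes\Z_r$ for each prime $r\mid m$.
If $r\nmid\#\WW$, this lattice and its dual are projective with the same character, so they are isomorphic.

In type $G_2$ we also need $r=2$, and we may assume $\#J=1$.
The functions on the six vertices of a hexagon form, over $\Z[1/3]$, the orthogonal sum of those invariant under the rotation of order $3$ and a complement.
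The first summand has rank two and contains the constants.
So $\overline{\St}_J[1/3]$ is the sum of a lattice of rank one and the complement, and both have perfect invariant forms. Thus $C_2$ is good.

Conversely let $C$ be good. Let $\mathfrak p$ be a prime ideal containing $N$, with residue field $k$ of characteristic $r$.
Then $r\mid N$, so $r\ne p$.
Each $\St_J\otimes C_{\mathfrak p}$ has a perfect admissible form $b$, and
\[
(q-1)\bigl(b(mx_\lambda,m')-b(m,m'x_\lambda)\bigr)=0.
\]
If $q\ne1$ in $C_{\mathfrak p}$, the second factor is never a unit.
Then every $\St_J\otimes k$ is self-dual, contrary to Proposition~\ref{prop:field}.

So $q=1$ in $C_{\mathfrak p}$. Hence $r$, and with it $N$, is nilpotent in $C_{\mathfrak p}$.
It follows that the closed set $V(N)\subset\operatorname{Spec}C$ is also open.
This gives $C=C_1\times C_2$ with $\operatorname{Spec}C_2=V(N)$, and $q=1$ in $C_2$.

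Finally $e=r$ for the field $k$. Suppose $r\mid\#\WW$, so that $r$ divides a degree.
By Lemma~\ref{lem:finite}, $r=2$ and the type is $A_1$, $A_2$ or $G_2$.
In the first two types $N$ is odd, so only $G_2$ remains.
\end{proof}

\subsection{Simple modules and the general case}
\begin{thm}\label{thm:twist}
Let $P\subset Q\subset R\subset P(\sigma)$. Put $\pi=I(P,\sigma,Q,R)$ and $\pi_1=I(P,\sigma^\dagger,Q^c,R)$.
\begin{enumerate}
\item If $\sigma$ is finitely generated projective over $C$, then $\pi^\iota\sim\pi_1$.
\item If $C$ is a field and $\dim\sigma<\infty$, then $\pi^\iota$ and $\pi_1$ have the same composition factors. They are isomorphic if $\pi$ is simple.
\item If $C$ is local, $\sigma$ is free of finite rank, and the reduction of $\pi$ is absolutely simple, then $\pi^\iota\simeq\pi_1$.
\item Let $p$ be nilpotent in $C$ and $\sigma$ of finite length over $C$.
Then $\pi^\iota\simeq\pi_1$ if and only if $I_R(\tau)$ is simple for every composition factor $\tau$ of $\St^R_Q(\sigma)$.
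\end{enumerate}
\end{thm}
\begin{proof}
(1) Put $J=\Delta_Q\setminus\Delta_P$. By Proposition~\ref{prop:known}, Lemma~\ref{lem:red} and Proposition~\ref{prop:ind},
\[
\pi^\iota\simeq I'_R(\sigma^\dagger\boxtimes\St_J^\dagger)\sim I_R(\sigma^\dagger\boxtimes\St_J^\dagger),\qquad\pi_1=I_R(\sigma^\dagger\boxtimes\St_{J^c}).
\]
By Proposition~\ref{prop:known}(1) and naturality, an element of $\HH$ acts on $I_R(\tau)=\tau^{W_0^R}$ through a matrix over $\HH_R$ which does not depend on $\tau$.
So it acts on $I_R(\sigma^\dagger\boxtimes M)$ as a finite sum $\sum_wA_w\otimes T_w$, where the $A_w$ do not depend on the lattice $M$.
After localizing we may assume that $\sigma$ is free.
The coefficients of the characteristic polynomial are then integral polynomials in the entries of the $A_w$, and these polynomials depend only on $M\otimes\Q$.
Since $\St_J^\dagger\otimes\Q\simeq\St_{J^c}\otimes\Q$, we get (1).

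(2) This follows from (1) and the Brauer--Nesbitt theorem.

(3) We argue as in \cite{Ca}. By (2), the two reductions are isomorphic.
By the theorem of Burnside and Nakayama's lemma, $\HH$ maps onto both endomorphism algebras.
Both kernels consist of the $Y$ with $\operatorname{tr}(YY')=0$ for all $Y'$, so they coincide by (1).
The resulting isomorphism of matrix algebras over a local ring is inner.

(4) The ring $C$ is good by Theorem~\ref{thm:St}(1).
So, with $\tau_0=\St_Q^R(\sigma)$, we have $\pi_1\simeq I_R(\tau_0^\dagger)$ and $\pi_1^\iota\simeq I'_R(\tau_0)$.
Thus $\pi^\iota\simeq\pi_1$ if and only if $I_R(\tau_0)\simeq I'_R(\tau_0)$. Apply Proposition~\ref{prop:ind}(2).
\end{proof}

\begin{rem}
Let $C$ be local Artinian with algebraically closed residue field of characteristic $p$.
By \cite[Theorem 1.1]{A1}, the condition in (4) holds if every composition factor $\sigma_j$ of $\sigma$ is supersingular with $P(\sigma_j)=R$.
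Abe's theorem is the case where $C$ is a field and $\sigma$ is simple.
\end{rem}

\section{Dual}\label{sec:dual}
\subsection{The twisted dual}
\begin{thm}\label{thm:both}
For any commutative ring $C$ and any $P\subset Q\subset R\subset P(\sigma)$, we have
\[
\bigl(I(P,\sigma,Q,R)^\iota\bigr)^*\simeq I(P',(\sigma^\dagger)^\vee,(Q^c)',R').
\]
\end{thm}
\begin{proof}
Put $\tau=(\sigma^\dagger)^*$ and $J=\Delta_Q\setminus\Delta_P$.
By Proposition~\ref{prop:known}(2), the left side is $I_{R'}$ of the transport by $n_R$ of $(\St_Q^R(\sigma)^\dagger)^*$.
By Lemma~\ref{lem:red} and Proposition~\ref{prop:pair}, the latter module is
\[
\tau\boxtimes\St_{(J^c)'}=\St^R_{Q_1}(\tau),\qquad\Delta_{Q_1}=-w_R\Delta_{Q^c}.
\]
Conjugation by $n_R$ identifies the data defining $\HH_R$ and $\HH_{R'}$.
It takes $\Delta_P$ to $\Delta_{P'}$ and $\Delta_{Q_1}$ to $\Delta_{(Q^c)'}$.
Finally $n_P=n_Rn_{w_Rw_P}$ with $n_{w_Rw_P}\in W_2$.
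Conjugation by this element changes $y\in W_P(1)$ by an element of $\Lambda(1)\cap W_2$, which acts trivially on $\tau$.
So the transport of $\tau$ by $n_R$ is $(\sigma^\dagger)^\vee$.
\end{proof}

\subsection{Simple modules and the general case}
\begin{thm}\label{thm:dual}
Keep the notation of Theorem~\ref{thm:twist}, and put $\pi_2=I(P',\sigma^\vee,Q',R')$.
\begin{enumerate}
\item If $\pi^\iota\simeq\pi_1$, then $\pi^*\simeq\pi_2$.
\item If $\sigma$ is finitely generated projective over $C$, the converse holds, and in any case $\pi^*\sim\pi_2$.
\end{enumerate}
In particular, Theorem~\ref{thm:twist}(1)--(3) and the ``if'' part of (4) hold for $\pi^*$ and $\pi_2$.
When $R=G$, formula \textup{(D)} holds for all $Q$ and $\sigma$ exactly over the good rings of Theorem~\ref{thm:St}.
\end{thm}
\begin{proof}
Theorem~\ref{thm:both}, applied to $(P,\sigma^\dagger,Q^c,R)$, gives $\pi_2\simeq(\pi_1^\iota)^*$. This proves (1).
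If $\sigma$ is finitely generated projective, then $\pi$ and $\pi_1$ are reflexive over $C$, which gives the converse.
The characteristic polynomial of $Y$ on $\pi^*$ is that of $\zeta(Y)$ on $\pi$, so $\pi^*\sim\pi_2$ by Theorem~\ref{thm:twist}(1).
For the last assertion, recall that goodness is detected by $\sigma=\one_P$, which is free of rank one.
\end{proof}

\end{document}
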